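\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\varbar}{\overline{\operatorname{var}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[2]
  {\renewcommand{\repname}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
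\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The Twist Map and the Classification of\\ Extendably Convex Amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of the Grassmannian is \emph{extendably convex} if it is cut out by a convex set in
Pl\"ucker space. Mazzucchelli and Pratt proved that the amplituhedron $\cA_{k,m,n}(Z)$ has this
property for $k=m=2$, and asked for which parameters it holds. We answer this question
completely. For every positive matrix $Z$, the amplituhedron is extendably convex if and only if
$k=1$, or $n=k+m$, or $m\in\{2,4\}$. In particular, the tree amplituhedron of $\mathcal N=4$
super Yang--Mills theory is the intersection of the Grassmannian with a polytope. For $m=2$ and
all $k$, we also find the Schubert facets of this polytope, and we show that the extendable dual
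of the amplituhedron is the amplituhedron of the twisted matrix.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\bR^n$ in its Pl\"ucker
embedding, and let $\Gr_{\ge0}(k,n)$ be the part where no two Pl\"ucker coordinates have opposite
signs. Throughout the paper $k,m\ge1$ and $n\ge k+m$, and $Z$ is a $(k+m)\times n$ matrix with
columns $Z_1,\dots,Z_n$ whose maximal minors are positive. For a $k\times n$ matrix $M$, write
$Z[M]$ for the image of its row span under $Z$. The \emph{amplituhedron} of Arkani-Hamed and
Trnka~\cite{AHT} is
\[
\cA_{k,m,n}(Z)=\{Z[M] : M\in\Gr_{\ge0}(k,n)\}\subset\Gr(k,k+m).
\]
Mazzucchelli and Pratt~\cite{MP} introduced the \emph{exterior cyclic polytope} $C_{k,m,n}(Z)$,
the convex hull of the points $Z_{i_1}\wedge\dots\wedge Z_{i_k}$ with $i_1<\dots<i_k$, and showed
that it is the convex hull of the amplituhedron \cite[Proposition~6.1]{MP}. The amplituhedron is
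therefore \emph{extendably convex}, a notion going back to Busemann~\cite{Bus}, exactly when
\begin{equation}\label{eq:convex}
\cA_{k,m,n}(Z)=\Gr(k,k+m)\cap C_{k,m,n}(Z).
\end{equation}

\begin{eg}[Elementary cases]\label{eg:trivial}
For $k=1$, both sides of \eqref{eq:convex} are the convex hull of $Z_1,\dots,Z_n$. For $n=k+m$,
we may take $Z$ to be the identity, and both sides are $\Gr_{\ge0}(k,n)$. On the other hand,
$\cA_{2,1,4}(Z)$ is a non-convex quadrilateral in the projective plane; see \cite{KW}.
\end{eg}

The main theorem of \cite{MP} is that \eqref{eq:convex} holds for $k=m=2$. To our knowledge, this
was the only non-elementary case in which equality was known; see also the recent
account~\cite{Maz}. Question~6.2 of \cite{MP} asks for all parameters with this property. Our
main result gives the list, and shows that it does not depend on $Z$.

\begin{restated}{Theorem}{thm:main}
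For every positive matrix $Z$, the amplituhedron $\cA_{k,m,n}(Z)$ is extendably convex if and
only if
\[
k=1,\qquad\text{or}\qquad n=k+m,\qquad\text{or}\qquad m\in\{2,4\}.
\]
In all other cases, $\Gr(k,k+m)\cap C_{k,m,n}(Z)$ contains a non-empty open subset of the
Grassmannian which is disjoint from the amplituhedron.
\end{restated}

The main tool is the \emph{twist} $W=\tau(Z)$, whose columns are the linear forms vanishing on
$k+m-1$ consecutive columns of $Z$. For even $m$, the wedge products $W_I$ of $k$ of these forms
are non-negative on $C_{k,m,n}(Z)$. For $m=2$ these inequalities already cut out the
amplituhedron, and a telescoping sum produces an explicit preimage of each interior point. This
leads to the following extension of the duality results in \cite{MP}. As there,
$\widetilde C_{k,m,n}(Z)$ is defined by those facet inequalities of $C_{k,m,n}(Z)$ which restrict
to Schubert divisors, and a star denotes the dual polytope.

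\begin{restated}{Theorem}{thm:duality}
Let $m=2$ and $W=\tau(Z)$. For all $k$ and $n$, the following hold.
\begin{enumerate}
\item The extendable dual amplituhedron $\Gr(k,k+2)\cap C_{k,2,n}(Z)^*$ equals $\cA_{k,2,n}(W)$.
\item The Schubert facets of $C_{k,2,n}(Z)$ are given by the $\binom nk$ forms $W_I$.
\item $\widetilde C_{k,2,n}(Z)=C_{k,2,n}(W)^*$ and
$\cA_{k,2,n}(Z)=\Gr(k,k+2)\cap\widetilde C_{k,2,n}(Z)$.
\end{enumerate}
\end{restated}

This identifies the dual amplituhedron asked about in \cite[Question~7.7]{MP}, and proves the
conjecture on the Schubert facets for $k=3$ in \cite[Section~5.3]{MP}. Together with
Proposition~\ref{prop:noduality}, it also answers \cite[Question~5.13]{MP} for all even $m$.

The case $m=4$ is the one which computes tree-level scattering amplitudes. Its BCFW triangulation
was established in \cite{ELT}, and Lam recently showed that it is a closed ball~\cite{Lam}. Our
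proof of convexity passes through the description of the amplituhedron by sign flips, conjectured
by Arkani-Hamed, Thomas and Trnka~\cite{AHTT}. This description is a theorem for $m=2$
\cite{PSW}, and Galashin~\cite{Gal} proved it for $m=4$ by means of origami crease patterns. The
new step is that every point of the Grassmannian in the interior of the polytope has the right
number of sign flips. To keep the paper self-contained, we include a direct proof of the part of
Galashin's theorem that we need, based on the BCFW shift~\cite{BCFW}.

Some of the negative cases were anticipated. The case $m=1$ is discussed in \cite{MP}, where
failure is expected for all odd $m$. Boundary components of higher degree for $m\geq 6$ are
reported in \cite[Section~6]{MP} and \cite{Maz}, and forthcoming work which disproves the general
sign flip conjecture is announced in \cite[Section~2.2.4]{KT}. We do not use these announcements.
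Our contribution here is a proof in the exact range of parameters, for every $Z$. It has the
following consequence.

\begin{restated}{Corollary}{cor:signflipfalse}
Let $k\ge2$ and $n>k+m$, and suppose that $m=3$ or $m\ge5$. For every positive $Z$, there is a
non-empty open set of points which satisfy the sign flip conditions of \cite{AHTT} and do not lie
in $\cA_{k,m,n}(Z)$.
\end{restated}

The paper is organized as follows. Section~\ref{sec:review} fixes notation and recalls the facts
on sign variation that we use. Section~\ref{sec:twist} contains the positivity properties of the
twist. We prove convexity for $m=2$ and $m=4$ in Section~\ref{sec:convex}, and we treat all other
values of $m$ in Section~\ref{sec:nonconvex}. Section~\ref{sec:dual} concerns Schubert facets and
duality, and Section~\ref{sec:open} lists open problems.

\section{Review of sign variation and twistor notation}\label{sec:review}

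A $d\times n$ matrix of rank $d$, or its row span, is \emph{non-negative} if no two maximal
minors have opposite signs, and \emph{positive} if in addition no maximal minor vanishes. The same
words apply to a sequence of $n$ vectors in a $d$-dimensional space. Whenever a positive sequence
is given, we orient the space so that its minors are greater than zero. The positive subspaces
form a connected dense subset $\Gr_{>0}(d,n)$ of $\Gr_{\ge0}(d,n)$.

For non-zero $x\in\bR^n$, let $\var(x)$ be the number of sign flips of $x$ with zeros ignored.
Let $\varbar(x)$ be the largest number of sign flips that can be obtained by giving signs to the
zeros. Put $\alt(x)=((-1)^ix_i)_i$, so that $\var(\alt x)+\varbar(x)=n-1$. The following facts
are classical \cite{GK}; see \cite[Section~3]{KW}.

\begin{theorem}[Gantmacher--Krein]\label{thm:GK}
Let $V\in\Gr(d,n)$, and let $v\in V$ and $w\in V^\perp$ be non-zero.
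\begin{enumerate}
\item If $V$ is non-negative, then $\var(v)\le d-1$ and $\varbar(w)\ge d$.
\item If $V$ is positive, then $\varbar(v)\le d-1$ and $\var(w)\ge d$, and $\alt(V^\perp)$ is
positive.
\end{enumerate}
\end{theorem}

Put $r=k+m$ and $E=\bR^r$. Angle brackets denote the determinant on $E$, and inside them $i$
stands for $Z_i$. For $Y\in\Gr(k,r)$, let $z_i$ be the image of $Z_i$ in $E/Y$. A \emph{relation
matrix} for $z_1,\dots,z_n$ is a matrix of full row rank whose rows are linear relations among
these vectors. By Theorem~\ref{thm:GK}, $Z$ is injective on every non-negative $k$-dimensional
subspace. Hence
\begin{equation}\label{eq:criterion}
Y\in\cA_{k,m,n}(Z)\iff z_1,\dots,z_n\text{ have a non-negative relation matrix with $k$ rows.}
\end{equation}
Since $\Gr_{\ge0}(k,n)$ is compact, the condition $Y\in\cA_{k,m,n}(Z)$ is closed in the pair
$(Y,Z)$.

For vectors $v_1,\dots,v_n$ and $I=\{i_1<\dots<i_k\}\subset[n]$, write
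$v_I=v_{i_1}\wedge\dots\wedge v_{i_k}$, and let $K_k(v)$ be the convex cone generated by all
$v_I$. Thus $C_{k,m,n}(Z)$ is the projectivization of $K_k(Z)$. We always represent its points by
$k$-vectors in this cone. Define the open set
\[
\cU_{k,m,n}(Z)=\Gr(k,k+m)\cap\inter C_{k,m,n}(Z).
\]
We drop the subscripts from $\cA$, $C$ and $\cU$ when they are clear. The interior of $K_k(Z)$ is
the image of the open positive orthant under the surjection $\wedge^kZ$. In particular,
$Z[M]\in\cU(Z)$ if $M$ is positive. A non-zero linear form which is non-negative on all $Z_J$ is
positive on $\cU(Z)$.

A sequence $(v_i)_{i\in\bZ}$ is \emph{$k$-twisted} of period $n$ if $v_{i+n}=(-1)^{k-1}v_i$. For
such a sequence, each product $v_{i_1}\wedge\dots\wedge v_{i_k}$ with $i_1<\dots<i_k<i_1+n$ is one
of the generators of $K_k(v)$. Hence $K_k(v)$ is invariant under shifting the indices, and so is
positivity of a $k$-twisted sequence in a $k$-dimensional space. We extend $Z$ to an $r$-twisted
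sequence, which is also $k$-twisted when $m$ is even. In that case, positivity of $Z$ gives
\begin{equation}\label{eq:gale}
\gen{Y\,i_1\ i_1{+}1\ \cdots\ i_{m/2}\ i_{m/2}{+}1}>0\qquad\text{for }Y\in\cU(Z),
\end{equation}
whenever the $m$ indices are distinct modulo $n$.

\begin{lemma}[Refinement]\label{lem:refine}
Let $v$ and $v'$ be $k$-twisted sequences of periods $n$ and $n'$. Suppose that each $v_i$ is a
non-negative combination of the $v'_j$ with $j$ in a non-empty finite set $S_i$, where
$\max S_i\le\min S_{i+1}$ and $S_{i+n}=S_i+n'$. Then $K_k(v)\subset K_k(v')$.
\end{lemma}

\begin{proof}
Expanding $v_I$ gives a non-negative combination of products
$v'_{j_1}\wedge\dots\wedge v'_{j_k}$ with $j_1\le\dots\le j_k\le j_1+n'$. Each such product is
zero or a generator of $K_k(v')$.
\end{proof}

For $p<r$, let $\rho$ be the quotient map from $E$ to $E/\spn(Z_1,\dots,Z_p)$. The
\emph{contraction} $Z^{(p)}$ is the positive sequence $\rho(Z_{p+1}),\dots,\rho(Z_n)$.

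\begin{lemma}[Contraction]\label{lem:contract}
Let $p<m$. If $Y\in\cU_{k,m,n}(Z)$, then $\rho(Y)\in\cU_{k,m-p,n-p}(Z^{(p)})$. If
$Y\in\cA_{k,m,n}(Z)$ and $\rho(Y)$ has dimension $k$, then $\rho(Y)\in\cA_{k,m-p,n-p}(Z^{(p)})$.
\end{lemma}

\begin{proof}
The surjection $\wedge^k\rho$ maps $K_k(Z)$ onto $K_k(Z^{(p)})$, and hence maps interior to
interior. For the second claim, write $Y=Z[M]$ and delete the first $p$ columns of $M$.
\end{proof}

Finally, for $0<q<1$, all minors of the $n\times n$ matrix $g_q=(q^{(i-j)^2})$ are greater than
zero \cite{GK}, and $g_q$ tends to the identity as $q\to0$. We use these matrices in the standard
way, to pass from strict to weak inequalities.

\section{Positivity of the twist}\label{sec:twist}

\begin{definition}[Twist]
The \emph{twist} $W=\tau(Z)$ is the $r$-twisted sequence of linear forms
\[
W_i(x)=\gen{x\ \,i{+}1\ \cdots\ i{+}r{-}1}\ \in E^*.
\]
\end{definition}

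Up to a positive scalar, $W_i$ is determined by the conditions
\begin{equation}\label{eq:twistchar}
W_i(Z_i)>0,\qquad W_i(Z_j)=0\quad\text{for }i<j<i+r.
\end{equation}
This is the twist of \cite{MS,MuS}. The convention in \cite{MP} differs by a shift of indices and
an overall sign, which for even $m$ changes none of the projective sets considered here.

In the next proposition we also allow $k=r$. That case is the known fact that the twist preserves
positivity \cite{MS,MuS}, and for $k=2$, $r=4$ the inequality is contained in
\cite[Proposition~5.10]{MP}. The general statement is a discrete analogue of the variation
diminishing theorem of P\'olya and Schoenberg~\cite{PS}. Our proof is modeled on knot insertion
for splines~\cite{dBD}.

\begin{proposition}\label{prop:twistpos}
Let $Z$ be a positive $r\times n$ matrix, and let $1\le k\le r$ with $k\equiv r \pmod 2$. Then
$W_I(Z_J)\ge0$ and $W_I(Z_I)>0$ for all $k$-subsets $I,J\subset[n]$. In particular, $W$ is
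positive.
\end{proposition}

\begin{proof}
Suppose that $n>r$, and delete the columns with index congruent to $a$ modulo $n$. Keep the labels
of the surviving columns, and let $W'$ be the twist of the smaller matrix. We claim that
\begin{equation}\label{eq:insert}
W_i=\lambda_iW'_{i-1}+\nu_iW'_i,\qquad\lambda_i,\nu_i\ge0,
\end{equation}
where a term with a deleted index is omitted, and $\nu_i>0$ for every surviving $i$.

If $i$ is deleted, then $W_i=W'_{i-1}$. If all of $i,\dots,i+r-1$ survive, then $W_i=W'_i$.
Otherwise exactly one of $i+1,\dots,i+r-1$ is deleted, and $i-1$, $i$ and $i+r$ survive because
$n>r$. Let $T$ consist of the other $r-2$ indices among $i+1,\dots,i+r-1$. The forms
$W'_{i-1}=\gen{\,\cdot\ i\ T}$ and $W'_i=\gen{\,\cdot\ T\ i{+}r}$ are a basis of the linear forms
vanishing on the columns in $T$. So \eqref{eq:insert} holds for some real $\lambda_i,\nu_i$.
Evaluating at $Z_i$ gives $\nu_i>0$. Evaluating at $Z_{i+r}$ gives $\lambda_i>0$, since both
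$W_i(Z_{i+r})$ and $W'_{i-1}(Z_{i+r})$ have sign $(-1)^{r-1}$. This proves the claim.

Both $W$ and $W'$ are $k$-twisted. By Lemma~\ref{lem:refine}, $W_I$ is a non-negative combination
of the $W'_{I'}$. If all indices in $I$ survive, then $W'_I$ occurs in this combination with
coefficient at least $\prod_{i\in I}\nu_i>0$. Now choose an $r$-subset $S\subset[n]$ containing
$J$, and delete the columns outside $S$ one at a time. The twist of the final square matrix is the
dual basis of $(Z_j)_{j\in S}$, up to positive scalars. Hence $W_I(Z_J)\ge0$, with strict
inequality for $I=J$. The last assertion is the case $k=r$.
\end{proof}

\begin{lemma}[Inverse twist]\label{lem:inverse}
Let $V$ be a positive $d$-twisted sequence of linear forms on a $d$-dimensional space. Let $X$ be
a $d$-twisted sequence of vectors of the same period, such that $V_i(X_i)>0$ and $V_j(X_i)=0$ for
$i-d<j<i$. Then $X$ is positive. Moreover, up to positive scalars, $\tau(X)_i=V_i$ and
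$\tau(V)_i=(-1)^{d-1}X_{i+d}$.
\end{lemma}

\begin{proof}
The vector $X_i$ is a positive multiple of $v\mapsto\det(V_{i-d+1},\dots,V_{i-1},v)$, which is
$(-1)^{d-1}\tau(V)_{i-d}$. So $X$ is positive by Proposition~\ref{prop:twistpos}. The formula for
$\tau(X)$ follows from \eqref{eq:twistchar}.
\end{proof}

The following identity is used both for convexity and for its failure.

\begin{proposition}[Telescoping relation]\label{prop:relation}
Let $m$ be even, and let $Y$ be a decomposable $k$-vector with $W_I(Y)>0$ for all $I$. This holds
in particular for $Y\in\cU(Z)$. Then there is a positive $k$-twisted sequence $(y_i)$ of period
$n$ in the subspace $Y$ such that
\begin{equation}\label{eq:relation}
\sum_{i=1}^n\gen{Y\,x\ \,i{+}1\ \cdots\ i{+}m{-}1}\,y_i=0\qquad\text{for all }x\in E.
\end{equation}
The summands are $n$-periodic in $i$.
\end{proposition}

\begin{proof}
The hypothesis holds on $\cU(Z)$ by Proposition~\ref{prop:twistpos}. It says that the restrictions
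$V_i=W_i|_Y$ form a positive $k$-twisted sequence in $Y^*$.

The $k$-forms $W_{i-k+1}\wedge\dots\wedge W_i$ and $\gen{\,\cdot\ i{+}1\cdots i{+}m}$ are
proportional, because each of $W_{i-k+1},\dots,W_i$ vanishes on $Z_{i+1},\dots,Z_{i+m}$. Both are
positive on $Z_{i-k+1}\wedge\dots\wedge Z_i$. Hence $\gen{Y\,i{+}1\cdots i{+}m}>0$ for all $i$. Let
$\pi_i\colon E\to Y$ be the projection along $\spn(Z_{i+1},\dots,Z_{i+m})$, and put
\[
y_i=\frac{\pi_i(Z_i)}{\gen{Y\,i\,\cdots\,i{+}m{-}1}}.
\]
This sequence is $k$-twisted. We have
\[
\pi_i(x)-\pi_{i-1}(x)=\gen{Y\,x\ \,i{+}1\ \cdots\ i{+}m{-}1}\,y_i,
\]
since both sides vanish on $Y$ and on $Z_{i+1},\dots,Z_{i+m-1}$, and they agree on $Z_i$. As
$\pi_{i+n}=\pi_i$, summing over a period gives \eqref{eq:relation}.

Finally, $\pi_i(Z_i)\in Z_i+\spn(Z_{i+1},\dots,Z_{i+m})$. By \eqref{eq:twistchar}, this gives
$V_i(y_i)>0$ and $V_j(y_i)=0$ for $i-k<j<i$. So $(y_i)$ is positive by Lemma~\ref{lem:inverse}.
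\end{proof}

\section{Convexity of amplituhedra}\label{sec:convex}

\subsection{The case $m=2$}

\begin{theorem}[Convexity for $m=2$]\label{thm:m2}
For all $k$, $n$ and $Z$,
\[
\cA_{k,2,n}(Z)=\Gr(k,k+2)\cap C_{k,2,n}(Z)=\{Y\in\Gr(k,k+2): W_I(Y)\ge0\text{ for all }I\},
\]
where the inequalities are required for one of the two orientations of $Y$. If they are all
strict, then $Y=Z[M]$ for a positive matrix $M$.
\end{theorem}

\begin{proof}
The first set lies in the second, and the second lies in the third by
Proposition~\ref{prop:twistpos}. Suppose that $W_I(Y)>0$ for all $I$. For $m=2$, equation
\eqref{eq:relation} says that $\sum_iy_i\otimes z_{i+1}=0$, where the sum is over any period. So
$M=(y_0,\dots,y_{n-1})$ is a positive relation matrix for $z_1,\dots,z_n$, and $Y=Z[M]$.

Now suppose only that $W_I(Y)\ge0$ for all $I$. These numbers are not all zero, since the $W_i$
span $E^*$. Regard $W$ as a matrix with $n$ columns, and put $W^q=Wg_q$. By the Cauchy--Binet
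formula, $W^q$ is positive and $W^q_I(Y)>0$ for all $I$. Define $Z^q_i$ by
$W^q_i(Z^q_i)=W_i(Z_i)$ and $W^q_j(Z^q_i)=0$ for $i-r<j<i$. By Lemma~\ref{lem:inverse}, $Z^q$ is
positive and its twist is $W^q$ up to positive scalars. Hence $Y\in\cA(Z^q)$ by the first part.
Since $Z^q\to Z$ as $q\to0$, we get $Y\in\cA(Z)$.
\end{proof}

\begin{eg}
For $k=1$, the forms $W_i$ define the edges of a polygon. The entries of $M$ are then proportional
to $\gen{i{-}1\ i\ i{+}1}/(\gen{Y\,i{-}1\ i}\gen{Y\,i\ i{+}1})$, which are the Wachspress
coordinates~\cite{Wach} of $Y$.
\end{eg}

By contraction, the case $m=2$ controls the sign flips for all larger $m$.

\begin{cor}\label{cor:flips}
Let $m\ge2$ and $Y\in\cU_{k,m,n}(Z)$. Then the sequence
$(\gen{Y\,1\,\cdots\,m{-}1\ j})_{j=m}^n$ has exactly $k$ sign flips.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:contract} with $p=m-2$, we may assume that $m=2$. Then $Y=Z[M]$ with $M$
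positive. The non-zero vector $f=(\gen{Y\,1\,j})_{j=1}^n$ lies in $\row(Z)\cap\row(M)^\perp$, so
$\var(f)\ge k$ and $\varbar(f)\le k+1$. Since $f_1=0$, we have $\varbar(f)\ge\var(f)+1$. Hence
$\var(f)=k$.
\end{proof}

\subsection{The case $m=4$}

For vectors $z_i\in\bR^4$, write $[a,b,c,d]=\det(z_a,z_b,z_c,z_d)$.

\begin{definition}[Admissible polygon]
A sequence $(z_i)_{i\in\bZ}$ in $\bR^4$ is an \emph{admissible polygon} of length $n\ge4$ and sign
$\varepsilon=\pm1$ if $z_{i+n}=\varepsilon z_i$ and
\[
[i,i+1,j,j+1]>0\qquad\text{whenever }j\not\equiv i-1,\,i,\,i+1\pmod n.
\]
Its \emph{edges} are the bivectors $\omega_i=z_i\wedge z_{i+1}=\omega_{i+n}$.
\end{definition}

Consider vectors $u_1,\dots,u_s$ in an oriented Euclidean plane with $\det(u_j,u_{j+1})>0$ and
$\det(u_1,u_s)\ne0$. Let $\theta$ be the sum of the angles between consecutive vectors. Each of
these angles is less than $\pi$. Therefore $\lfloor\theta/\pi\rfloor$ is the number of sign flips
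of $(\det(u_1,u_j))_j$, and also of $(\det(u_j,u_s))_j$. The sign of $\det(u_1,u_s)$ is
$(-1)^{\lfloor\theta/\pi\rfloor}$.

For an admissible polygon, this applies to the images of $z_{i+2},\dots,z_{i+n-1}$ in the plane
$\bR^4/\spn(z_i,z_{i+1})$, oriented by $[i,i+1,\cdot,\cdot]$. Indeed,
\[
[i,i+1,i+2,i+n-1]=-\varepsilon\,[i-1,i,i+1,i+2]\neq0.
\]
We call these images the \emph{path seen from $\omega_i$}. The number $\lfloor\theta/\pi\rfloor$
is the same for $\omega_i$ and $\omega_{i+1}$, since both count the sign flips of
$([i,i+1,i+2,j])_{j=i+3}^{i+n-1}$. We call it the \emph{winding number}. If the winding number is
$k$, then $\varepsilon=(-1)^{k-1}$ by the last display.

The next statement is the harder inclusion in the sign flip description, first proved by
Galashin~\cite{Gal}. Here $k=0$ is allowed, in which case the matrix is empty.

\begin{proposition}\label{prop:polygon}
If an admissible polygon of length $n$ has winding number $k$, then $z_1,\dots,z_n$ have a
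non-negative relation matrix with $k$ rows.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=4$, each path has one step, so $k=0$. Let $n\ge5$. The hypothesis
is an open condition and the conclusion is a closed one, so we may assume that $z$ is generic.

For $t\ge0$, replace $z_i$ by $z_i+tz_{i-1}$ for all $i\equiv0\pmod n$. A non-negative relation
matrix for the shifted vectors gives one for the original vectors: add $t$ times column $n$ to
column $n-1$. Only the edge $\omega_0$ moves, and the only inequalities affected are
\[
b_j(t)=[0,1,j,j+1]+t\,[-1,1,j,j+1]>0,\qquad 2\le j\le n-3.
\]
By genericity, the slopes $[-1,1,j,j+1]$ are non-zero. The roots of the $b_j$ are also distinct,
since the root of $b_j$ depends on $z_{j+1}$ and the earlier roots do not.

Suppose that all slopes are positive. Then $z_1,\dots,z_{n-1}$ define an admissible polygon of
length $n-1$ and sign $\varepsilon$. Counting the sign flips of $([1,2,3,j])_j$ shows that its
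winding number is $k$ or $k-1$, and the sign forces it to be $k$. We conclude by induction,
appending a zero column.

Otherwise, shift up to the first $t>0$ at which some $b_j$ vanishes, and call the shifted sequence
$z$ again. Now $[0,1,j,j+1]=0$ and $[-1,1,j,j+1]<0$, while all other pairs of non-adjacent edges
still have positive product.

\smallskip\noindent
\emph{Step 1: splitting the polygon.}
Any three of $z_0,z_1,z_j,z_{j+1}$ are independent, since they occur together in one of the
remaining positive brackets. Hence there is a vector
\begin{equation}\label{eq:P}
P=\alpha z_0+\beta z_1=\gamma z_j+\delta z_{j+1},\qquad\alpha\beta\gamma\ne0,\quad\delta>0.
\end{equation}
Wedging with $z_{-1},z_j,z_{j+1}$ gives $\alpha[-1,0,j,j+1]+\beta[-1,1,j,j+1]=0$. Thus
$\alpha\beta>0$. Put $\sigma=\sgn\gamma$, and consider the polygons
\[
L=(z_1,\dots,z_j,P),\qquad R=(\sigma P,z_{j+1},\dots,z_n),
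\]
with signs $\varepsilon_L=\sgn\alpha$ and $\varepsilon_R=\varepsilon\sigma\sgn\beta$. Their edges
are positive multiples of $\omega_1,\dots,\omega_j,\omega_0$ and of $\omega_j,\dots,\omega_n$,
respectively. In both polygons the edges $\omega_j$ and $\omega_0=\omega_n$ are adjacent. So $R$ is
admissible, and so is $L$ if $j\ge3$. Both have length less than $n$. Let $k_L$ and $k_R$ be their
winding numbers.

If $j=2$, we set $k_L=0$. In this case, wedging \eqref{eq:P} with $z_{-1},z_0,z_2$ gives
$\beta[-1,0,1,2]=-\delta[-1,0,2,3]$, so that $\beta<0$ and $\alpha<0$. Hence
$\varepsilon_L=(-1)^{k_L-1}$ in all cases.

\smallskip\noindent
\emph{Step 2: $\gamma>0$ and $k=k_L+k_R+1$.}
Consider the paths of $z$ seen from $\omega_0$ and from $\omega_j$. During the shift, including at
the final time, their vectors stay non-zero and their first and last vectors stay independent. By
continuity, both total angles still lie in $(k\pi,(k+1)\pi)$.

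Each of these two paths consists of the corresponding paths of $L$ and $R$, up to sign, joined by
one degenerate step. For $j=2$, the part belonging to $L$ is a single vector and has angle zero.
Put $\Delta=k-k_L-k_R$. Seen from $\omega_j$, the degenerate step goes from $z_n$ to $z_{n+1}$, and
its angle is $\pi$ because $\alpha\beta>0$. Thus $\Delta\in\{1,2\}$. Seen from $\omega_0$, the
degenerate step goes from $z_j$ to $z_{j+1}$. If $\sigma=-1$, its angle is zero, which gives
$\Delta\in\{0,1\}$ and hence $\Delta=1$.

On the other hand, $\varepsilon_L\varepsilon_R=\varepsilon\sigma$, which means that
$(-1)^{\Delta}=-\sigma$. This excludes $\sigma=-1$. Therefore $\sigma=1$ and $\Delta=1$.

\smallskip\noindent
\emph{Step 3: gluing the relations.}
By induction, $L$ and $R$ have relation matrices $(A\mid a)$ and $(b\mid B)$ with $k_L$ and $k_R$
rows and with maximal minors $\ge0$. Here $a$ and $b$ are the columns belonging to $P$. Put
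\[
Q=|\alpha|z_n+|\beta|z_{n+1}=\varepsilon\varepsilon_LP=(-1)^{k_R+1}P.
\]
Then the $k$ rows of
\[
N=\begin{pmatrix}A&a&0&0\\0&b&B&0\\0&1&0&(-1)^{k_R}\end{pmatrix}
\]
are relations among $z_1,\dots,z_j,P,z_{j+1},\dots,z_n,Q$. Expand a maximal minor of $N$ along the
last column if it uses this column, and along the last row otherwise. In both cases it is zero, or
it is $(-1)^{k_R}$ times a product of maximal minors of $(A\mid a)$ and $(b\mid B)$.

Substituting $P=\gamma z_j+\delta z_{j+1}$ and $Q=|\alpha|z_n+|\beta|z_{n+1}$ turns $N$ into a
$k\times n$ matrix $M$ of relations among $z_1,\dots,z_n$. Extend the columns of $M$ and $N$ to
$k$-twisted sequences; recall that $\varepsilon=(-1)^{k-1}$. Then $M$ arises from $N$ by adding
positive multiples of the columns $P$ and $Q$ to their two neighbors and deleting those columns.
By Lemma~\ref{lem:refine}, no two maximal minors of $M$ have opposite signs.

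It remains to check that $M$ has rank $k$. Suppose that a combination of its rows vanishes. The
part coming from $(A\mid a)$ then has zeros in positions $2,\dots,j-1$, so it is a relation among
the independent vectors $z_1,z_j,P$. The part coming from $(b\mid B)$ is likewise a relation among
the independent vectors $P,z_{j+1},z_n$. Both parts are therefore trivial. Since the last row of
$M$ is non-zero, the whole combination is trivial.
\end{proof}

\begin{theorem}[Convexity for $m=4$]\label{thm:m4}
For all $k$, $n$ and $Z$, we have $\cA_{k,4,n}(Z)=\Gr(k,k+4)\cap C_{k,4,n}(Z)$.
\end{theorem}

\begin{proof}
Let $Y\in\cU(Z)$. By \eqref{eq:gale}, the vectors $z_i\in E/Y$ form an admissible polygon. Its
winding number is $k$ by Corollary~\ref{cor:flips}. So $Y\in\cA(Z)$ by
Proposition~\ref{prop:polygon} and \eqref{eq:criterion}.

Now let $Y\in\Gr(k,k+4)\cap C(Z)$, and write $Y=(\wedge^kZ)\xi$, where $\xi\ne0$ has non-negative
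coordinates. For small $q$, the matrix $Z^q=Zg_q^{-1}$ is positive, and $Y$ is the image under
$\wedge^kZ^q$ of $(\wedge^kg_q)\xi$. The latter has positive coordinates. Hence
$Y\in\cU(Z^q)\subset\cA(Z^q)$. Letting $q\to0$ gives $Y\in\cA(Z)$.
\end{proof}

\section{Failure of convexity}\label{sec:nonconvex}

In the remaining cases we show that $\cU(Z)\not\subset\cA(Z)$. We first reduce to $k=2$. There we
exhibit a boundary point of the amplituhedron in the interior of the polytope.

\subsection{Reduction to $k=2$}

\begin{lemma}\label{lem:raisek}
Let $k\ge2$ and $Z'=Z^{(1)}$. If $\cU_{k-1,m,n-1}(Z')\not\subset\cA_{k-1,m,n-1}(Z')$, then
$\cU_{k,m,n}(Z)\not\subset\cA_{k,m,n}(Z)$.
\end{lemma}

\begin{proof}
Let $Y'\in\cU(Z')\setminus\cA(Z')$, and lift it to a decomposable $(k-1)$-vector $\widehat Y$ in
$\bigwedge^{k-1}E$. We claim that $Y=Z_1\wedge\widehat Y$ is not in $\cA(Z)$. Suppose that
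$Y=Z[M]$ with $M$ non-negative. Then $c-e_1\in\ker Z$ for some $c\in\row(M)$, where $e_i$ denotes
the standard basis of $\bR^n$. If $c\neq e_1$, then $\var(c-e_1)\le\var(c)+1\le k<r$, contrary to
Theorem~\ref{thm:GK}. So we may take $e_1$ as the first row of $M$. Deleting the first row and
column leaves a non-negative matrix $M'$ with $Y'=Z'[M']$, a contradiction.

Since $\cA(Z)$ is closed, it suffices to show that $Y$ is a limit of points of $\cU(Z)$. Write
$\widehat Y=(\wedge^{k-1}Z)(\xi+e_1\wedge\zeta)$, where $\xi=\sum\xi_Ie_I$ with $I$ running over
the $(k-1)$-subsets of $\{2,\dots,n\}$ and all $\xi_I>0$. Put $u=\sum_it^{i-1}e_i$. If $J$ is a
$k$-subset with least element $j$, then the coefficient of $e_J$ in $u\wedge(\xi+e_1\wedge\zeta)$
is
\[
t^{j-1}\bigl(\xi_{J\setminus j}+O(t)\bigr).
\]
So $Zu\wedge\widehat Y\in\cU(Z)$ for small $t>0$, and this point tends to $Y$ as $t\to0$.
\end{proof}

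\begin{lemma}\label{lem:interior}
Let $k=2$, and let $M$ be non-negative with $Z[M]\notin\cU(Z)$. Then there is a non-zero
alternating form $\eta$ on $E$ with $\eta(Z_a,Z_b)\ge0$ for $1\le a<b\le n$, and with the following
property. If the column $M_a$ is linearly independent of each of at least $m+1$ other columns,
then $Z_a\in\ker\eta$.
\end{lemma}

\begin{proof}
Let $\eta$ support the cone $K_2(Z)$ at the point $\sum_{a<b}\det(M_a,M_b)\,Z_a\wedge Z_b$. Then
$\eta(Z_a,Z_b)=0$ whenever $\det(M_a,M_b)\ne0$. For $a$ as in the statement, the form
$\eta(Z_a,\cdot)$ vanishes on $m+2$ columns of $Z$, including $Z_a$. These span $E$.
\end{proof}

\subsection{The case of odd $m$}

\begin{proposition}\label{prop:odd}
If $m$ is odd and $n\ge m+3$, then $\cU_{2,m,n}(Z)\not\subset\cA_{2,m,n}(Z)$.
\end{proposition}

\begin{proof}
Consider the linear form $f(x)=\gen{Z_2,\dots,Z_{m+1},Z_{m+2}-Z_1,x}$. It vanishes on
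$Z_2,\dots,Z_{m+1}$. Since $m$ is odd, it is positive on $Z_1$ and on $Z_{m+2},\dots,Z_n$. Define
$s>0$ by $sf(Z_1)=\sum_{j\ge m+2}f(Z_j)$, and let
\[
M=\begin{pmatrix}s&-2&-3&\cdots&-(m+1)&-1&\cdots&-1\\0&1&1&\cdots&1&0&\cdots&0\end{pmatrix}.
\]
This matrix is non-negative, and $f$ vanishes on $Y=Z[M]$.

Suppose that $Y\notin\cU(Z)$. The form $\eta$ of Lemma~\ref{lem:interior} has $Z_2,\dots,Z_{m+1}$
in its kernel, so it is a non-zero multiple of $\gen{2\cdots m{+}1\ \cdot\ \cdot\,}$. But this
bracket is negative on $(Z_1,Z_{m+2})$ and positive on $(Z_{m+2},Z_{m+3})$, a contradiction. Hence
$Y\in\cU(Z)$.

Choose a linear form $h$ which is positive on $Z_2,\dots,Z_{m+1}$. For small $t>0$, the form
$f+th$ is positive on all of $Z_1,\dots,Z_n$. Choose planes $Y_t\subset\ker(f+th)$ converging to
$Y$, so that $Y_t\in\cU(Z)$ for small $t$. If $Y_t=Z[M']$ with $M'$ non-negative, then
$\row(M')^\perp$ contains a vector with positive entries. This contradicts Theorem~\ref{thm:GK}.
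\end{proof}

\subsection{The case of even $m\ge6$}

Here the obstruction is a nonlinear inequality. It comes from the following lemma, whose proof
uses the symmetry between $k$ and $n-k-m$. This is the parity duality studied by Galashin and
Lam~\cite{GL}, and the lemma is closely related to the positivity of their stacked twist map.

\begin{lemma}\label{lem:twovar}
Let $m$ be even and $n>k+m$. Let $Y=Z[M]$ with $M$ positive, and let $x\in E\setminus Y$. Let
$\mu\in\bR^n$ consist of $n$ consecutive terms of the sequence
$\mu_i=\gen{Y\,x\ \,i{+}1\cdots i{+}m{-}1}$. Then $\mu\neq0$, and
\[
\var(\mu)\ge k,\qquad\varbar(\mu)\le k+m-1.
\]
In particular, $\mu$ does not vanish on $m/2$ disjoint pairs of adjacent indices.
\end{lemma}

\begin{proof}
The matrix with entries $\gen{Y\,j\ \,i{+}1\cdots i{+}m{-}1}$ for $1\le i,j\le m$ is triangular,
with non-zero diagonal by \eqref{eq:gale}. Hence $\mu\ne0$. By Proposition~\ref{prop:relation},
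$\mu$ is orthogonal to a positive $k$-dimensional subspace, so $\var(\mu)\ge k$.

Put $\ell=n-k-m$. By Theorem~\ref{thm:GK}, there are positive matrices $Z^\circ$ and $M^\circ$,
with $\ell+m$ and $\ell$ rows, such that
\[
\row(Z^\circ)=\alt(\row(M)^\perp),\qquad\row(M^\circ)=\alt(\row(Z)^\perp).
\]
Let $z^\circ_i$ be the images of the columns of $Z^\circ$ modulo $Y^\circ=Z^\circ[M^\circ]$. The
matrix $(z_1,\dots,z_n)$ has row span $\row(Z)\cap\row(M)^\perp$. In the same way,
$(z_1^\circ,\dots,z_n^\circ)$ has row span $\row(Z^\circ)\cap\row(M^\circ)^\perp$, which is $\alt$
of the former space. After a linear isomorphism we thus have $z_i^\circ=(-1)^iz_i$ for $i\in[n]$.
This extends to all $i\in\bZ$, because $n+k\equiv\ell\pmod2$.

Since $m-1$ is odd, the vector $\mu^\circ$ built from $Y^\circ$ and the same point of the quotient
is a non-zero multiple of $\alt(\mu)$. The first part gives $\var(\alt\mu)\ge\ell$, that is,
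$\varbar(\mu)\le n-1-\ell=k+m-1$.

Finally, inserting two adjacent zeros anywhere in a non-zero vector increases $\varbar$ by at least
two. So $m/2$ pairs of zeros would give $\varbar(\mu)\ge\var(\mu)+m\ge k+m$.
\end{proof}

\begin{proposition}\label{prop:even}
If $m\ge6$ is even and $n\ge m+3$, then $\cU_{2,m,n}(Z)\not\subset\cA_{2,m,n}(Z)$.
\end{proposition}

\begin{proof}
We begin with $m=6$. Then $E=\bR^8$, $n\ge9$ and $Z_{i+n}=-Z_i$. Consider the four-dimensional
subspaces
\[
A=\spn(Z_{-2},\dots,Z_1),\qquad B=\spn(Z_1,\dots,Z_4),\qquad D=\spn(Z_4,\dots,Z_7).
\]
For $Y\in\cU(Z)$, they map injectively to $E/Y$ by \eqref{eq:gale}. Denote their images by
$\bar A,\bar B,\bar D$.

\smallskip\noindent
\emph{Step 1: an inequality.}
For $Y\in\Gr(2,8)$, define a linear map between spaces of dimension $16$ by
\[
\Phi_Y\colon A\times B\times D\times Y\times Y\to E\times E,\qquad
(a,b,d,y,y')\mapsto(b+d-y,\ d+a-y').
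\]
Let $F(Y)$ be its determinant, computed with the same basis in both copies of $Y$. Changing this
basis multiplies $F$ by a square, so the sign of $F(Y)$ is well defined. For $Y\in\cU(Z)$, the
kernel of $\Phi_Y$ is isomorphic to $\bar A\cap\bar B\cap\bar D$.

Let $Y=Z[M]$ with $M$ positive, and suppose that $x\notin Y$ maps into
$\bar A\cap\bar B\cap\bar D$. Then $\mu_i=\gen{Y\,x\ \,i{+}1\cdots i{+}5}$ vanishes for $i=-4,-3$,
for $i=-1,0$, and for $i=2,3$. This contradicts Lemma~\ref{lem:twovar}. So $F$ does not vanish on
the image of $\Gr_{>0}(2,n)$, which is connected and dense in $\cA(Z)$. Therefore $F$ does not take
both signs on $\cA(Z)$.

\smallskip\noindent
\emph{Step 2: a point in the interior of the polytope.}
Put
\[
a_0=Z_{n-2}+Z_{n-1}+Z_n-Z_1,\qquad b_0=Z_1+\dots+Z_4,\qquad d_0=Z_4+\dots+Z_7.
\]
These vectors lie in $A$, $B$ and $D$. Let $Y_0$ be spanned by $y_0=b_0+d_0$ and $y_0'=d_0+a_0$.
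For $n\ge10$, we have $Y_0=Z[M]$ with
\[
M=\begin{pmatrix}1&1&1&2&1&1&1&0&\cdots&0&0&0&0\\-1&0&0&1&1&1&1&0&\cdots&0&1&1&1\end{pmatrix}.
\]
For $n=9$, the first six columns are the same, and the last three are $(1,2)^T$, $(0,1)^T$,
$(0,1)^T$. In both cases $M$ is non-negative and has at least nine non-zero columns, each
independent of at least seven others. A form $\eta$ as in Lemma~\ref{lem:interior} would have nine
columns of $Z$ in its kernel, and so would vanish. Hence $Y_0\in\cU(Z)$.

\smallskip\noindent
\emph{Step 3: $F$ changes sign at $Y_0$.}
The kernel of $\Phi_{Y_0}$ contains $v=(a_0,b_0,d_0,y_0,y_0')$. We check that it is
one-dimensional. By \eqref{eq:gale}, we have $\gen{Y_0\,{-1}\,0\,1\,2\,3\,4}>0$. So
$\bar A+\bar B=E/Y_0$, and $\bar A\cap\bar B$ has dimension two. This plane contains $z_1$, and
$z_1\notin\bar D$ because $\gen{Y_0\,1\,2\,4\,5\,6\,7}>0$. Thus $\bar A\cap\bar B\cap\bar D$ has
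dimension at most one.

Choose $(w,w')\in E\times E$ outside the image of $\Phi_{Y_0}$, and let $Y_t$ have the basis
$y_0+tw,\ y_0'+tw'$. Use these bases to identify the domains of the maps $\Phi_{Y_t}$. Then
$\Phi_{Y_t}v=-t(w,w')$. Computing the determinant in a basis which contains $v$, we get
$F(Y_t)=ct+O(t^2)$ with $c\ne0$. By Step~1, there are points outside $\cA(Z)$ arbitrarily close to
$Y_0$. As $\cU(Z)$ is open, this settles the case $m=6$.

\smallskip\noindent
\emph{Step 4: larger $m$.}
Let $p=m-6$, and let $M$ and $Y_0$ be as above for the contraction $Z^{(p)}$, which has at least
nine columns. Form $\widehat M$ by placing the $p$ columns
$(1,-p-1)^T,\dots,(1,-3)^T,(1,-2)^T$ in front of $M$. This matrix is non-negative. It has at least
$m+3$ non-zero columns, each independent of at least $m+1$ others. As before,
$\widehat Y=Z[\widehat M]$ lies in $\cU(Z)$.

The map $Y\mapsto\rho(Y)$ between Grassmannians is defined and open near $\widehat Y$, and it sends
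$\widehat Y$ to $Y_0$. So there are points arbitrarily close to $\widehat Y$ whose images are not in
$\cA(Z^{(p)})$. By Lemma~\ref{lem:contract}, these points are not in $\cA(Z)$.
\end{proof}

\subsection{The classification}

\begin{theorem}[Classification]\label{thm:main}
For every positive matrix $Z$, the amplituhedron $\cA_{k,m,n}(Z)$ is extendably convex if and
only if $k=1$, or $n=k+m$, or $m\in\{2,4\}$. In all other cases,
$\Gr(k,k+m)\cap C_{k,m,n}(Z)$ contains a non-empty open subset of the Grassmannian which is
disjoint from the amplituhedron.
\end{theorem}

\begin{proof}
The listed cases are Example~\ref{eg:trivial} and Theorems~\ref{thm:m2} and~\ref{thm:m4}. In every
other case, $k\ge2$ and $n>k+m$, and $m$ is odd or at least $6$. The open set
$\cU(Z)\setminus\cA(Z)$ is non-empty for $k=2$ by Propositions~\ref{prop:odd} and~\ref{prop:even}.
It is then non-empty for all larger $k$ by Lemma~\ref{lem:raisek} and induction.
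\end{proof}

For $m\geq2$, the \emph{sign flip conditions} of \cite{AHTT} consist of the conclusion of
Corollary~\ref{cor:flips} and a list of strict inequalities. For even $m$, these are the
inequalities \eqref{eq:gale}. For odd $m$, they are $(-1)^k\gen{Y\,1\,G}>0$ and $\gen{Y\,G\,n}>0$,
where $G$ is a union of $(m-1)/2$ disjoint adjacent pairs in $[n]$ which avoids the remaining
index.

\begin{cor}\label{cor:signflipfalse}
Let $k\ge2$ and $n>k+m$, and suppose that $m=3$ or $m\ge5$. For every positive $Z$, there is a
non-empty open set of points which satisfy the sign flip conditions and do not lie in
$\cA_{k,m,n}(Z)$.
\end{cor}

\begin{proof}
Each of the linear forms just listed is non-negative on all $Z_J$, and hence positive on $\cU(Z)$.
By Corollary~\ref{cor:flips}, all points of $\cU(Z)\setminus\cA(Z)$ satisfy the conditions.
\end{proof}

\section{Schubert facets and dual amplituhedra}\label{sec:dual}

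A facet of $C_{k,m,n}(Z)$ is a \emph{Schubert facet} if its inward normal in $\bigwedge^kE^*$ is
decomposable \cite[Lemma~5.2]{MP}. The dual polytope $C_{k,m,n}(Z)^*$ is the projectivization of
the dual cone $K_k(Z)^*$, and its intersection with the Grassmannian is the \emph{extendable dual
amplituhedron} \cite[Definition~7.5]{MP}. We identify $E^*$ with $E$ by the standard inner product.

\begin{lemma}\label{lem:facets}
For even $m$, the forms $W_I$ define $\binom nk$ distinct Schubert facets of $C_{k,m,n}(Z)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:twistpos}, $W_I$ is non-negative on $K_k(Z)$, and any $k+1$ of the forms
$W_1,\dots,W_n$ are independent. So the $W_I$ are pairwise non-proportional. Suppose that
$\eta\in\bigwedge^kE^*$ vanishes on every $Z_J$ on which $W_I$ vanishes. For $i\in I$, the products
of $k$ vectors among $Z_{i+1},\dots,Z_{i+r-1}$ are of this kind, up to sign, and they span
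$\bigwedge^k\ker W_i$. Hence $W_i\wedge\eta=0$ for all $i\in I$, and $\eta$ is a multiple of $W_I$.
Thus $W_I$ defines a facet.
\end{proof}

\begin{theorem}[Duality for $m=2$]\label{thm:duality}
Let $m=2$ and $W=\tau(Z)$. For all $k$ and $n$, the following hold.
\begin{enumerate}
\item The extendable dual amplituhedron $\Gr(k,k+2)\cap C_{k,2,n}(Z)^*$ equals $\cA_{k,2,n}(W)$.
\item The Schubert facets of $C_{k,2,n}(Z)$ are given by the $\binom nk$ forms $W_I$.
\item $\widetilde C_{k,2,n}(Z)=C_{k,2,n}(W)^*$ and
$\cA_{k,2,n}(Z)=\Gr(k,k+2)\cap\widetilde C_{k,2,n}(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inverse}, $\tau(W)_i$ is a positive multiple of $(-1)^{r-1}Z_{i+r}$. Since
$k(r-1)$ is even, $K_k(\tau(W))=K_k(Z)$. The first claim is now Theorem~\ref{thm:m2} applied
to $W$.

Let $U$ be the inward normal of a Schubert facet. It spans an extreme ray of $K_k(Z)^*$, and it
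defines a point of $\cA(W)$ by the first claim. So $U$ or $-U$ lies in $K_k(W)\subset K_k(Z)^*$.
The cone $K_k(Z)^*$ contains no line, so $U\in K_k(W)$. Being extreme, $U$ is a positive multiple
of some $W_I$. Together with Lemma~\ref{lem:facets}, this proves the second claim. The third
follows from the second and Theorem~\ref{thm:m2}.
\end{proof}

Among even $m$, the duality of polytopes is special to $m=2$.

\begin{proposition}\label{prop:noduality}
Let $m\ge4$ be even. Then $\widetilde C_{k,m,n}(Z)=C_{k,m,n}(W)^*$ if and only if $n=k+m$.
\end{proposition}

\begin{proof}
For $n=k+m$, both sides are the simplex $C_{k,m,n}(Z)$. Let $\ell=n-r\ge1$, and put
$G=\{1,\dots,m-2,m,m+1\}$. The form $\gen{\,\cdot\ G}$ is decomposable and non-negative on
$K_k(Z)$. The $Z_J$ with $J\cap G\ne\emptyset$ span its kernel, so it defines a Schubert facet. It
suffices to show that this form is not proportional to any $W_I$.

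If it were, then $k$ of the forms $W_1,\dots,W_n$ would vanish on all columns in $G$. Each $W_i$ is
non-zero exactly on a cyclic interval of $\ell+1\ge2$ columns. Such an interval avoids $G$ only if
it lies in $\{m+2,\dots,n\}$. This set has $k+\ell-1$ elements, so it contains only $k-1$ such
intervals.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{question}[Schubert facets for $m=4$]
For $m=2$, the Schubert facets alone cut out the amplituhedron. We have not proved this for $m=4$.
Is $\cA_{k,4,n}(Z)$ equal to $\Gr(k,k+4)\cap\widetilde C_{k,4,n}(Z)$, and what is the full list of
Schubert facets?
\end{question}

\begin{question}[Nonlinear inequalities]
For even $m\ge6$, Lemma~\ref{lem:twovar} gives conditions on the amplituhedron which are nonlinear
in the Pl\"ucker coordinates. For which parameters do these conditions, together with their
analogues for contractions of $Z$ and the facet inequalities of $C_{k,m,n}(Z)$, describe the
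amplituhedron?
\end{question}

\begin{question}[Dual volumes]
The $m=2$ amplituhedron is a positive geometry~\cite{KPS}, and by Theorem~\ref{thm:duality} so is
its extendable dual. Mazzucchelli and Pratt ask, for $k=2$, whether the canonical function is an
integral over the dual against a non-negative measure. This question now makes sense for all $k$,
and in view of Theorem~\ref{thm:m4} it is also natural for $m=4$.
\end{question}

\end{document}
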